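\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Linear instability of static black holes and wormholes with scalar hair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\def\R{\mathbb{R}}
\def\ph{\varphi}
\def\grad{\mathop{\rm grad}}
\def\Hess{\mathop{\rm Hess}}
\def\ip#1#2{\langle #1, #2\rangle}
\def\head#1{\medskip\noindent{\bf #1}\par\nopagebreak\noindent}
\def\pf#1{\medskip\noindent{\it #1\/}}
\def\qed{\hfill$\square$}

\begin{abstract}
We show that every static, spherically symmetric, asymptotically flat or de Sitter black hole with minimally coupled scalar hair is linearly unstable. The potential, the number of fields, their Riemannian target and the space-time dimension ($\ge 4$) are arbitrary. The same holds for anti-de Sitter black holes and black branes with source-free or scale-invariant boundary conditions; in particular, Einstein-scalar gravity has no stable holographic conformal order. We also show that every static, spherically symmetric wormhole supported by a phantom field without critical points is unstable, with a growth time less than the radius of its throat.
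\end{abstract}

\section{Introduction}

In 1972 Bekenstein \cite{Be} proved that a static black hole cannot support a free massive scalar field, in accordance with Wheeler's dictum that black holes have no hair. For self-interacting fields, the question concerns the equations
\begin{equation}\label{E}
 {\rm Ric} = \ip{d\ph}{d\ph} + {2\over n}\,V(\ph)\,g, \qquad \square_g\,\ph = \grad V(\ph)
\end{equation}
for a Lorentzian metric $g$ in $n+2\ge 4$ dimensions and a map $\ph$ into an $m$-dimensional Riemannian manifold with metric $\ip\cdot\cdot$. The potential $V$ is a smooth function on this target. We consider static solutions
\begin{equation}\label{g}
 g = -\sigma^2N\,dt^2 + {dr^2\over N} + r^2\gamma, \qquad \ph=\ph(r) \qquad (r_0<r<r_1),
\end{equation}
where $\sigma,N$ are positive functions of $r$, and $\gamma$ is the metric of the unit $n$-sphere or (for black branes) of a flat $n$-torus. We put $K=n-1$ in the first case and $K=0$ in the second. By (\ref{E}), the area radius is a concave function of the affine parameter on radial null geodesics, so its use as a coordinate is no restriction when it tends to infinity along these.

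The end-point $r_0$ will be a horizon or a centre, and $r_1$ a (cosmological) horizon, a flat end or an anti-de Sitter end, in the following sense.
\begin{itemize}
\item At a {\it horizon\/} $r_j\in(0,\infty)$, the functions $\sigma,N,\ph$ are smooth, $\sigma>0$ and $N=0$. It is non-degenerate if the surface gravity $\kappa=\sigma|N_r|/2$ is positive there.
\item At a {\it centre\/} $r_0=0$ we have $K=n-1$, and $\sigma,N,\ph$ extend to smooth even functions with $\sigma(0)>0$, $N(0)=1$.
\item If $r_1=\infty$, we assume $\ph\to\ph_\infty$, $r|\ph_r|\to0$ and $\sigma\to1$. The end is {\it anti-de Sitter\/} if $N/r^2\to1$. It is {\it flat\/} if $K=n-1$, $N\to1$ and $\sigma-1=o(r^{3-n})$. The last condition is void for $n\le3$, and is always weaker than the usual fall-off $O(r^{1-n})$.
\end{itemize}

If $V\ge0$, then $\ph$ is constant for every asymptotically flat black hole of this form (Heusler \cite{He}, Sudarsky \cite{Su}). Without this sign condition there are many hairy solutions \cite{BL,NS}, and with a cosmological horizon they exist even for positive potentials \cite{TMN1}. The no-hair conjecture thus turns into the question whether any of them is {\it stable}. This has been examined for particular potentials, mostly numerically, and growing modes were found \cite{TMN1,NS,AD,KKRS}. The effective potential for radial perturbations is known in general \cite{BFZ}, but it can change sign and have a positive integral. Even for the explicit family studied by Anabal\'on and Deruelle \cite{AD}, part of the parameter range was left to numerical sampling. We know of no earlier proof for arbitrary $V$.

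The same question arises in holography. Buchel \cite{Bu1} constructed black branes with source-free hair, which describe `conformal order', that is, thermal states of a conformal theory with a spontaneously broken symmetry. He found growing modes numerically \cite{Bu2,Bu3}, posed the problem of finding a stable example, and later asked for a proof that none exists \cite{Bu4}. His question extends to theories with further couplings (cf. \cite{Bu5}); we shall answer it for the equations (\ref{E}).

Finally, if the target is $\R$ with the negative metric $\ip ab=-ab$ (a {\it phantom\/} field), then (\ref{E}) has wormhole solutions. These are unstable for $V=0$ (Gonz\'alez, Guzm\'an and Sarbach \cite{GGS}) and for several special potentials \cite{BKZ,CPS}. Cremona, Pizzocchero and Sarbach \cite{CPS} developed the perturbation theory for general $V$. They stated as an open problem the search for a wormhole with exotic matter which is stable, or has only slowly growing modes.

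\smallskip
We treat these three questions together. Radial perturbations of (\ref{g}) are governed by a wave equation $\psi_{tt}+H\psi=0$, where $\psi=r^{n/2}\delta\ph$ and
$$
 H=-{d^2\over dx^2}+U(x) \qquad (x_0<x<x_1), \qquad dx={dr\over\sigma N},
$$
with a symmetric $m\times m$ matrix $U$ (Lemma 2.1). By a {\it realisation\/} of $H$ we mean a self-adjoint extension in $L^2((x_0,x_1))^m$ of its restriction to $C_0^\infty$. If a realisation has negative spectrum, the static solution is linearly unstable: for $\psi_0\neq0$ in the spectral subspace of a compact negative interval, $e^{t\sqrt{-H}}\psi_0$ is an exponentially growing solution. We call the end $r_1$ {\it non-tachyonic\/} if it is a horizon, a flat end with $\Hess V(\ph_\infty)\ge0$, or an anti-de Sitter end with $\Hess V(\ph_\infty)>-(n+1)^2/4$ (the Breitenlohner--Freedman bound).

Our results are as follows.

\head{Theorem 1.1 (Instability of scalar hair)}
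{\it Let (\ref{g}) be a solution of (\ref{E}) with end-points as above and non-constant $\ph$. If $r_1$ is an anti-de Sitter end, assume the source-free fall-off $r|\ph_r|=O(r^{-(n+1)/2})$. Then every realisation of $H$ has negative spectrum.

If $r_1$ is non-tachyonic, there is a negative eigenvalue $-\lambda^2$, $\lambda>0$. The corresponding solution of the linearised equations grows like $e^{\lambda t}$ and, up to gauge, extends smoothly to the future part of each non-degenerate horizon.\/}

\medskip\noindent
Thus the only asymptotically flat black hole (\ref{g}) which can be linearly stable is that of Schwarzschild--Tangherlini, whatever the potential.

At an anti-de Sitter end a light field may fall off more slowly, $\ph-\ph_\infty=\ph_-r^{-\Delta_-}+\dots+\ph_+r^{-\Delta_+}+\dots$. Stability then depends on the boundary condition, and stable hair does occur \cite{TMN2}. The conditions which describe a conformal theory, such as $\ph_+=0$ or $\ph_+={\rm const}\cdot\ph_-^{\Delta_+/\Delta_-}$, are preserved by the dilations $\ph(r)\mapsto\ph(sr)$. Their linearisation is therefore satisfied by $\delta\ph=r\ph_r$. Accordingly, we call a realisation {\it scale-invariant\/} if its domain contains a smooth function which vanishes near $x_0$ and equals $r^{n/2}\,r\ph_r$ near $x_1$.

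\head{Theorem 1.2 (Instability for scale-invariant boundary conditions)}
{\it Let $r_1$ be an anti-de Sitter end, let $\ph$ be non-constant, and assume $\int^\infty r^n|\ph_r|^2\,dr<\infty$. Then the conclusions of Theorem 1.1 hold for every scale-invariant realisation of $H$.\/}

\medskip\noindent
For a fall-off $r^{-\Delta}$ the integral condition reads $\Delta>(n-1)/2$, which is the unitarity bound of the boundary theory. Instances of this instability were found numerically by Hertog and Maeda \cite{HM}.

\head{Theorem 1.3 (Instability of phantom wormholes)}
{\it Let $I\ni0$ be an open interval, $\gamma$ the metric of the unit sphere, and
$$
 g=A(x)\,(-dt^2+dx^2)+r(x)^2\gamma,\qquad \ph=\ph(x)\qquad(x\in I)
$$
with $A,r>0$ a smooth solution of (\ref{E}) for a phantom field with any potential. Assume that $r'(0)=0$ and that $\ph'$ has no zero in $I$. Then the linearised equations have a smooth, spherically symmetric solution proportional to $e^{\lambda t}$, where
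$$
 \lambda>{\sqrt{(n-1)A(0)}\over r(0)}.
$$
It changes the area of the throat and is not pure gauge. At both ends of $I$, the associated function $\psi$ is square-integrable and satisfies the Dirichlet (Friedrichs) condition.\/}

\medskip\noindent
Measured in proper time at the throat, the growth time is therefore less than $r(0)/\sqrt{n-1}$. For the symmetric Ellis wormhole ($n=2$) its numerical value is about $0.85\,r(0)$ \cite{GGS}. No assumption on the ends is needed. We do not treat phantom fields with critical points; if the kinetic term is allowed to change sign, radially stable wormholes have recently been reported \cite{TG}. All our statements concern the linearised equations.

\smallskip
The proofs rest on an explicit solution of a comparison equation. With $\Omega=-g_{tt}/r^2$ and a prime for $d/dx$, we show in Proposition 2.3 that
\begin{equation}\label{ZW}
 HZ=-WZ,\qquad\hbox{where}\quad Z=r^{n/2}\sqrt\Omega\;r\ph_r,\quad
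 W=K\Omega+{1\over4}\Big({\Omega'\over\Omega}\Big)^2.
\end{equation}
The function $W$ is a positive scalar, and neither $V$ nor the target metric appears in it.

For a test field in Minkowski space, $W=n/r^2$, and (\ref{ZW}) is the classical fact that translations give zero modes of angular momentum one. The variation $r\ph_r$ goes back to Derrick \cite{D}. Heusler and Straumann \cite{HS,He} used dilations of a reduced mass functional to derive virial identities with gravity. For asymptotically flat solitons, a second differentiation of their functional already yields a negative direction. The red-shift factor $\sqrt\Omega$ in (\ref{ZW}) has two effects: it makes $Z$ square-integrable at a horizon, and it cancels a first-order term of indefinite sign. Theorems 1.1 and 1.2 then follow by cutting off $Z$ (Section 3).

At a throat this argument fails, since $Z$ has a pole. Here we use a second property of $W$: it decreases as $r$ increases, and so is largest at the throat. We rewrite the eigenvalue equation as a system which is regular there, and compare the solutions coming from the two ends. Their mismatch has one sign for $\lambda^2=W(0)$ and, by a Riccati inequality, the opposite sign for large $\lambda$ (Section 4).

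\section{The perturbation equation}

The calculations of this section hold for a target metric of any signature. We write
$$
 c={2\over n},\qquad P=\sigma N,\qquad A=\sigma^2N,\qquad\Omega={A\over r^2},
$$
$$
 f=r\ph_r,\qquad B=K-c\,r^2V,\qquad G=r^2\grad V,
$$
and $D=r\partial_r$, acting covariantly on vector fields along $\ph$. If $\sigma,N,\ph$ in (\ref{g}) also depend on $t$, the components of Einstein's equations in the $(t,r)$ plane and the equation for $\ph$ are
\begin{align}
 D\log P&=B/N-(n-1),\label{a}\\
 D\log\sigma&=\tfrac c2\,\big(\ip ff+r^2P^{-2}\ip{\ph_t}{\ph_t}\big),\label{b}\\
 \partial_t\log N&=-c\,\ip f{\ph_t},\label{c}\\
 Df+(Bf-G)/N&=r^2P^{-1}\nabla_t(\ph_t/P).\label{d}
\end{align}
As $dr\neq0$, the remaining component follows from the contracted Bianchi identity; the same is true after linearisation. For a static solution we have
\begin{equation}\label{st}
 N\,Df=G-Bf,\qquad DB=2B-2K-c\,\ip Gf.
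\end{equation}
We identify vector fields along the curve $r\mapsto\ph(r)$ with $\R^m$-valued functions by means of a parallel orthonormal frame. Let $\mathcal R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of the target, and define the symmetric endomorphisms
\begin{align}
 M\chi&=r^2(\Hess V)\chi-N\,\mathcal R(\chi,f)f+c\,\ip G\chi f+c\,\ip f\chi(G-Bf),\nonumber\\
 U&=\Omega\,\big(M+\tfrac n2B-\tfrac{n^2}4N\big).\label{U}
\end{align}
For one field and $n=2$, this is the effective potential of \cite{BFZ,AD}.

\head{Lemma 2.1 (Reduction to a wave equation)}
{\it Let $\psi_{tt}+H\psi=0$ and $\chi=r^{-n/2}\psi$. Put $\nu=-c\,\ip f\chi$, and let $\mu$ satisfy $D\mu=-c\,\ip{Df}\chi$. Then
$$
 \delta\ph=\chi,\qquad \delta N=\nu N,\qquad\delta P=\mu P
$$
solves the linearisation of (\ref{E}) at the static solution.\/}

\pf{Proof.}
The linearisation of (\ref{c}) is $\nu_t=-c\,\ip f{\chi_t}$, and that of (\ref{b}) is $D(\mu-\nu)=c\,\ip f{D\chi}$. Both hold by definition. Since $\delta B=-c\,\ip G\chi$, equation (\ref{a}) becomes
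$$
 D\mu=-(c\,\ip G\chi+B\nu)/N=-c\,\ip{G-Bf}\chi/N,
$$
which holds by (\ref{st}). Finally, (\ref{d}) becomes
$$
 D^2\chi+\mathcal R(\chi,f)f+{B\,D\chi-c\,\ip G\chi f-r^2(\Hess V)\chi\over N}+\nu\,Df={r^2\over P^2}\,\chi_{tt}.
$$
By (\ref{st}), this is $\chi_{tt}=\Omega L\chi$ with $L=ND^2+BD-M$. From $d/dx=(P/r)D$ and (\ref{a}) we obtain
\begin{equation}\label{lap}
 \Omega\,(ND^2+BD)\chi=r^{-n}(r^n\chi')'.
\end{equation}
Hence $-r^{n/2}\,\Omega L\,r^{-n/2}$ has leading term $-d^2/dx^2$ and no first-order term. Applying it to constant vectors shows that it equals $H$.
\qed

\medskip\noindent
If $\chi\neq0$, this perturbation is not pure gauge. Indeed, a vector field in the $(t,r)$ plane which leaves the area radius unchanged is a multiple of $\partial_t$, and does not change $\ph$.

From now on $b=\Omega'/\Omega$, so that $W=K\Omega+b^2/4$. The first identity in the next lemma is a familiar combination of the static equations (cf. \cite{Br}).

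\head{Lemma 2.2 (The monotonicity of $W$)}
{\it Every static solution satisfies
\begin{equation}\label{J}
 (r^nb)'=-2Kr^n\Omega,\qquad W'=-{n\over2}\,{r'\over r}\,b^2.
\end{equation}
If $K>0$, or if $r_0$ is a horizon, then $W>0$.\/}

\pf{Proof.}
Put $e=D\log\sigma={c\over2}\ip ff$ and $\varrho=r^{n-1}\sigma$. Then $D\varrho=(n-1+e)\varrho$, and $D(\varrho N)=\varrho B$ by (\ref{a}). As $\Omega=\sigma P/r^2$, we have
$$
 r^nb=\varrho N\,D\log\Omega=\varrho B+\varrho N(e-n-1).
$$
Using (\ref{st}) twice,
\begin{align*}
 \varrho^{-1}D(r^nb)&=DB+(n-1+e)B+B(e-n-1)+cN\ip f{Df}\\
 &=DB-2B+c\,\ip Gf=-2K.
\end{align*}
Since $P\varrho/r=r^n\Omega$, this is the first identity. The second follows on substituting $b'=-2K\Omega-nbr'/r$ in $W'=K\Omega b+bb'/2$.

Positivity is clear if $K>0$. If $K=0$, then $r^nb$ is constant. The constant is not zero, because $\Omega$ is positive and tends to $0$ at the horizon.
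\qed

\head{Proposition 2.3 (The comparison equation)}
{\it The function $Z=r^{n/2}\sqrt\Omega\,f$ satisfies $HZ=-WZ$.\/}

\pf{Proof.}
Applying $D$ to the first equation in (\ref{st}) gives
$$
 ND^2f+B\,Df-r^2(\Hess V)f=2G-(DN)\,Df-(DB)f.
$$
As $\mathcal R(f,f)=0$, it follows from (\ref{st}) that
\begin{align*}
 Lf&=2G-(DN)\,Df-(DB)f-c\,\ip Gff-cN\ip ff\,Df\\
 &=2Kf-\big(DN-2N+cN\ip ff\big)Df.
\end{align*}
By (\ref{b}), the last bracket is $N\,D\log\Omega$. In view of $(P/r)^2=\Omega N$, we arrive at
$$
 \Omega Lf=2K\Omega f-bf'.
$$
Now let $\omega=\sqrt\Omega$, so that $\omega'=b\omega/2$. By (\ref{J}), $r^{-n}(r^n\omega')'=(b^2/4-K\Omega)\,\omega$. Thus (\ref{lap}) yields
$$
 \Omega L(\omega f)=\omega\,(2K\Omega f-bf')+b\,\omega f'+(b^2/4-K\Omega)\,\omega f=W\omega f,
$$
which is the assertion.
\qed

\section{The negative spectrum for black holes and solitons}

In this section the target is Riemannian. For a smooth real function $\eta$, Proposition 2.3 gives the pointwise identity
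$$
 \ip{\eta Z}{H(\eta Z)}=-W\eta^2|Z|^2-\eta\,(\eta'|Z|^2)'.
$$
If $\eta'$ has compact support and $W\eta^2|Z|^2$ is integrable, an integration by parts leads to
\begin{equation}\label{form}
 (\eta Z,H(\eta Z))_{L^2}=\int(\eta'^2-W\eta^2)\,|Z|^2\,dx.
\end{equation}
We also note that
\begin{equation}\label{meas}
 |Z|^2\,dx=r^n\sigma\,|\ph_r|^2\,dr.
\end{equation}
Horizons and flat ends lie at infinite $x$, centres and anti-de Sitter ends at finite $x$. At an anti-de Sitter end we put $y=x_1-x$; then $ry\to1$ and $\Omega\to1$.

\head{Lemma 3.1 (Cutting off at an end-point)}
{\it At each end-point admitted in Theorem 1.1 there is a sequence of smooth functions $\eta_j$, vanishing near that end-point and equal to $1$ outside neighbourhoods which shrink to it, such that $\int\eta_j'^2|Z|^2\,dx\to0$.\/}

\pf{Proof.}
Fix a smooth function $\theta$ which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

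At a horizon, $|Z|^2$ is integrable by (\ref{meas}), and we take $\eta_j=\theta(\pm x-j)$.

At a centre, $\eta_j=1-\theta(jr)$ gives an integral of order $j^{-n-1}$.

At a flat end, take $\eta_j=\theta(r/j)$. By (\ref{meas}) and (\ref{b}), the integral is bounded by a constant times
$$
 j^{n-3}\int_j^\infty r\,|\ph_r|^2\,dr=n\,j^{n-3}\,|\log\sigma(j)|\to0.
$$

At an anti-de Sitter end, the source-free fall-off means that $|Z|^2=O(y)$. With $\eta_j=\theta(-j^{-1}\log y)$ the integral is $O(1/j)$.
\qed

\head{Lemma 3.2 (The essential spectrum)}
{\it At an anti-de Sitter end, $U=O(y^{-2})$. If $r_1$ is non-tachyonic, the essential spectrum of every realisation of $H$ is contained in $[0,\infty)$.\/}

\pf{Proof.}
By (\ref{U}), $U\to0$ at a horizon. At a centre, $U=n(n-2)\sigma(0)^2/(4r^2)+O(1)$ is bounded below.

Let $r_1=\infty$. Integrating $(r^{n-1}P)_r=\sigma r^{n-2}B$ shows that $V(\ph_\infty)=-{1\over2}n(n+1)\lim N/r^2$. As $f\to0$, (\ref{U}) gives
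$$
 U=A\,\Big(\Hess V(\ph)+{n(n+2)\over4}\,{N\over r^2}+o(1)\Big).
$$
At a non-tachyonic flat end, therefore, $U\ge-o(1)$. At an anti-de Sitter end,
$$
 y^2U=\Hess V(\ph)+{(n+1)^2\over4}-{1\over4}+o(1).
$$
This is bounded, and in the non-tachyonic case it is at least $-{1\over4}+\varepsilon$ near the end, for some $\varepsilon>0$.

The deficiency indices are finite. By the decomposition principle (cf. \cite{W}), the essential spectrum is thus the union of those of the Friedrichs realisations on arbitrarily small neighbourhoods of the two end-points. At an infinite value of $x$ we have $U\ge-o(1)$, so the contribution lies in $[0,\infty)$. At a finite value, the form domain is continuously embedded in $H_0^1$ of a bounded interval (by Hardy's inequality at an anti-de Sitter end), so there is no contribution.
\qed

\medskip\noindent
Next we show that the factor $\sqrt\Omega$ does not affect the boundary condition at an anti-de Sitter end.

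\head{Lemma 3.3}
{\it Under the hypotheses of Theorem 1.2, let $\eta$ be smooth, $0$ near $x_0$ and $1$ near $x_1$. Then $\eta Z$ lies in the domain of every scale-invariant realisation, and $W\eta^2|Z|^2$ is integrable.\/}

\pf{Proof.}
By (\ref{J}), $(r^nb)_r=-2K\sigma r^{n-2}$. Hence $b=O(y)$ and $b'=-2K\Omega-nbP/r=O(1)$ as $y\to0$. In particular $W$ is bounded near $x_1$, and $h=1-\Omega^{-1/2}$ satisfies
$$
 h=O(y^2),\qquad h'=O(y),\qquad h''=O(1).
$$
Near $x_1$, the function $Z$ is square-integrable by (\ref{meas}), which proves the last claim. By Lemma 3.2, so is $y^2Z''=y^2(U+W)Z$. So is $yZ'$, as one sees by summing the interpolation inequality $\|yZ'\|^2\le C(\|Z\|^2+\|y^2Z''\|^2)$ over dyadic intervals in $y$.

Consequently, $Y=\eta hZ$ has $Y/y^2,\,Y'/y,\,Y''\in L^2$. With $\theta$ as above, the functions $(1-\theta(jy))Y\in C_0^\infty$ therefore converge to $Y$ in the graph norm of $H$, and $Y$ lies in the domain of every realisation. Now $\eta Z=Y+\eta\,r^{n/2}f$. The last term lies in the domain of a scale-invariant realisation, since it differs by an element of $C_0^\infty$ from the function in the definition.
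\qed

\pf{Proof of Theorem 1.1.}
As $\ph$ is not constant, Lemma 2.2 provides a compact interval $J$ with $\int_JW|Z|^2\,dx>0$. Let $\eta$ be the product of the functions $\eta_j$ of Lemma 3.1 for the two end-points. For large $j$ we have $\eta=1$ on $J$, and (\ref{form}) is negative. Since $\eta Z\in C_0^\infty$, every realisation has negative spectrum.

If $r_1$ is non-tachyonic, this spectrum consists of eigenvalues by Lemma 3.2. An eigenfunction $\psi$ for $-\lambda^2$ gives the solution $e^{\lambda t}\psi$ of the wave equation, and Lemma 2.1 turns it into a solution of the linearised field equations. Its regularity at a horizon is shown in the Appendix.
\qed

\pf{Proof of Theorem 1.2.}
This time we cut off at $x_0$ only, taking $\eta=\eta_j$ from Lemma 3.1. By Lemma 3.3, $\eta Z$ is in the domain of the realisation and (\ref{form}) applies. It is again negative for large $j$, and the rest of the argument is unchanged.
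\qed

\medskip\noindent
{\it Remark.\/}
For a single field, (\ref{form}) gives more in the situation of Theorem 1.1. Suppose that $\ph_r$ has $k$ zeros in $(r_0,r_1)$. The restrictions of $\eta Z$ to the $k+1$ nodal intervals are compactly supported $H^1$ functions, and for large $j$ the quadratic form of $H$ is negative on each of them. After approximation by smooth functions, we see that the negative spectral subspace has dimension at least $k+1$.

If $k=0$, every test function has the form $\eta Z$. If moreover $r_0$ is a horizon, then $W\to\kappa^2$ there, and $W\le\kappa^2$ by Lemma 2.2. Thus the Friedrichs realisation satisfies $H\ge-\kappa^2$: the growth rate of monotone hair does not exceed the surface gravity.

\section{The matching problem at a throat}

We now assume the hypotheses of Theorem 1.3 and put $q=r'/A$. The component of (\ref{E}) along a radial null vector reads
$$
 q'={r\,\ph'^2\over nA}>0.
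$$
Hence $q$ has the sign of $x$, and on either side of the throat the metric has the form (\ref{g}). The results of Section 2 apply there, with
$$
 Z={r^{n/2}\sqrt A\,\ph'\over r'},\qquad Z^2={n\,r^{n-1}q'\over q^2}.
$$
The functions $b$ and $W$ are smooth on all of $I$. By (\ref{J}), $r^nb$ is strictly decreasing, so $b$ has at most one zero. It follows that $W>0$ is strictly decreasing in $|x|$ on each side. We put
$$
 \lambda_0=\sqrt{W(0)}\ge{\sqrt{(n-1)A(0)}\over r(0)}.
$$
By Proposition 2.3, $\psi=-Zu$ solves $H\psi=-\lambda^2\psi$ for $x\neq0$ if and only if
\begin{equation}\label{SL}
 (Z^2u')'=(\lambda^2-W)\,Z^2u.
\end{equation}
The singularity of this equation at $0$ is only apparent. To see this, let
$$
 \Lambda=(\lambda^2-W)\,r^{n-1},\qquad a=A\,r^{n-2}\Big((n-1)(\lambda^2-W)+{n\over2}\,b^2\Big),
$$
and observe that $\Lambda'=qa$ by (\ref{J}).

\head{Lemma 4.1 (A regular system)}
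{\it On either side of $0$, (\ref{SL}) is equivalent to the linear system for $(u,w)$
\begin{equation}\label{S}
 u'={q\,z\over r^{n-1}q'},\qquad w'=a\,u+{\lambda^2-W\over q'}\,z,\qquad\hbox{where }z=qw-\Lambda u.
\end{equation}
Its coefficients are smooth on $I$, and its solutions satisfy $z'=q'w$.\/}

\pf{Proof.}
Given $u$, define $z=r^{n-1}q'u'/q$ and $w=z'/q'$. Then $Z^2u'=nz/q$, and (\ref{SL}) is equivalent to $qw-z=\Lambda u$. Differentiating this relation gives $qw'=(\Lambda u)'$, which is the second equation in (\ref{S}).

Conversely, (\ref{S}) implies $qw'=(\Lambda u)'$. Hence $z'=q'w$, and (\ref{SL}) follows.
\qed

\head{Lemma 4.2 (Reconstruction of the metric)}
{\it For $\lambda>0$, every solution of (\ref{S}) on $I$ gives a smooth solution of the linearised field equations on $I$, proportional to $e^{\lambda t}$, with $\delta\ph=0$ and $\delta r=\sqrt A\,u\,e^{\lambda t}$. It is not pure gauge if $u(0)\neq0$.\/}

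\pf{Proof.}
On each side of $0$, apply Lemma 2.1 to $-Zu\,e^{\lambda t}$, choosing $\mu$ proportional to $e^{\lambda t}$. Then add the Lie derivative of the background along a vector field $\xi$, also proportional to $e^{\lambda t}$, with
$$
 \xi^x={\sqrt A\,u\over r'}\,e^{\lambda t},\qquad\partial_x\xi^t=\partial_t\xi^x.
$$
The result is a solution of the linearised equations for $x\neq0$ of the form
$$
 \delta\ph=0,\qquad\delta g=2e^{\lambda t}\big(-A\beta\,dt^2+A\alpha\,dx^2+r\sqrt A\,u\,\gamma\big),
$$
with functions $\alpha,\beta$ of $x$. For such a perturbation, the $tx$ component of Einstein's equations and the equation for $\ph$ read
$$
 r'\alpha=\sqrt A\,u',\qquad
 \Big(\beta-\alpha+{n\sqrt A\,u\over r}\Big)'=2\alpha\,{(r^n\ph')'\over r^n\ph'}.
$$
By the first equation and (\ref{S}), $\alpha=z/(\sqrt A\,r^{n-1}q')$ is smooth on $I$. By the second, so is $\beta'$. A jump of $\beta$ at $0$ is removed by adding a multiple of $e^{\lambda t}$ to $\xi^t$ on one side. The perturbation is then smooth, and the equations hold at $x=0$ by continuity.

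Finally, $dr=0$ at the throat, so $\delta r$ is gauge invariant there.
\qed

\head{Proposition 4.3 (The solutions coming from the ends)}
{\it For $\lambda\ge\lambda_0$ there are solutions $(u_\pm,w_\pm)$ of (\ref{S}) with $u_\pm(0)=1$ such that $Zu_\pm$ is square-integrable and satisfies the Friedrichs condition at the right and left end of $I$, respectively. The numbers $w_\pm(0)$ depend continuously on $\lambda$, and

\smallskip\noindent
a) $\pm w_\pm(0)<0$ for $\lambda=\lambda_0$,

\noindent
b) $\pm w_\pm(0)>0$ for all sufficiently large $\lambda$.\/}

\pf{Proof.}
The reflection $x\mapsto-x$ changes the signs of $q$ and $w$ and preserves $u$ and $z$. It therefore suffices to consider the right end $x_1$. Fix $\delta\in(0,x_1)$, and let $\mathcal H$ be the completion of $C_0^\infty([\delta,x_1))$ with respect to $\int Z^2(u'^2+u^2)\,dx$. As $W$ is bounded, $u\in\mathcal H$ means that $Zu$ belongs to the form domain of the Friedrichs realisation near $x_1$.

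On $[\delta,x_1)$ we have $\lambda^2\ge\lambda^2-W\ge W(0)-W(\delta)>0$. Hence the forms
$$
 E_\lambda(u)=\int_\delta^{x_1}Z^2\big(u'^2+(\lambda^2-W)u^2\big)\,dx\qquad(\lambda\ge\lambda_0)
$$
are bounded and uniformly coercive on $\mathcal H$, and norm continuous in $\lambda$. Their minimum under the condition $u(\delta)=1$ is attained, positive and continuous in $\lambda$.

The minimiser $u$ solves (\ref{SL}). Integration by parts gives $E_\lambda(u,v)=-(Z^2u'v)(\delta)$ for compactly supported $v$, and hence for all $v\in\mathcal H$. Thus $(Z^2u')(\delta)=-E_\lambda(u)$ is negative and continuous in $\lambda$.

Continue $u$ to the left by means of (\ref{S}). As long as $u>0$, equation (\ref{SL}) shows that $Z^2u'$ decreases when $x$ decreases. Therefore
\begin{equation}\label{sign}
 u\ge1,\qquad nz/q=Z^2u'\le-E_\lambda(u)<0\qquad(0<x\le\delta).
\end{equation}
We put $(u_+,w_+)=(u,w)/u(0)$; continuity in $\lambda$ follows from that of the data at $\delta$. It remains to determine the sign of $w(0)$.

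\smallskip\noindent
a) For $\lambda=\lambda_0$ we have $\Lambda(0)=0$, and so $z(0)=0$. By (\ref{sign}),
$$
 w(0)={z'(0)\over q'(0)}=\lim_{x\searrow0}{z\over q}<0.
$$

\noindent
b) Let $\lambda\ge\lambda_0+1$. Then $z(0)=-\Lambda(0)u(0)<0$, so $z<0$ on $[0,\delta]$ by (\ref{sign}). The function $s=w/z$ satisfies $(qs-1)z=\Lambda u>0$, whence
\begin{equation}\label{bd}
 s(\delta)<S:=1/q(\delta).
\end{equation}
By Lemma 4.1, it solves the Riccati equation
$$
 s'={\lambda^2-W\over q'}+{a\over\Lambda}\,(qs-1)-q's^2.
$$
Here $a/\Lambda$ is bounded on $[0,\delta]$, uniformly in $\lambda$. For large $\lambda$, the right-hand side thus exceeds $S/\delta$ on the rectangle $0\le x\le\delta$, $0\le s\le S$. A solution with $s(0)\ge0$ can then never pass below the line $Sx/\delta$, which would contradict (\ref{bd}). Hence $s(0)<0$, that is, $w(0)>0$.
\qed

\pf{Proof of Theorem 1.3.}
By Proposition 4.3, the continuous function $w_+(0)-w_-(0)$ of $\lambda$ is negative at $\lambda_0$ and positive for large $\lambda$. It therefore has a zero $\lambda>\lambda_0$. For this value, the two solutions of (\ref{S}) have the same data at $0$ and coincide on $I$. The function $\psi=-Zu_+$ has the stated behaviour at both ends, and as $u_+(0)=1$, Lemma 4.2 provides the required perturbation.
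\qed

\section{Appendix}

We check that the growing modes of Section 3 are regular at a horizon. Consider a non-degenerate horizon at $r_0$, and put $v=t+x$. The background metric $-A\,dv^2+2\sigma\,dv\,dr+r^2\gamma$ is smooth up to the future horizon $r=r_0$. A cosmological horizon is treated in the same way, with $t-x$ in place of $v$.

\head{Lemma 5.1}
{\it Let $H\psi=-\lambda^2\psi$ with $\lambda>0$, and let $\psi$ be square-integrable at $x=-\infty$. For a suitable choice of the constant of integration in $\mu$, the perturbation associated with $e^{\lambda t}\psi$ by Lemma 2.1 is smooth in $(v,r)$ up to $r=r_0$.\/}

\medskip\noindent
Different choices of this constant differ by a reparametrisation of $t$.

\pf{Proof.}
The function $x-(2\kappa)^{-1}\log(r-r_0)$ is smooth at $r_0$, so $\zeta=e^{2\kappa x}$ is a smooth coordinate there. By (\ref{U}), $U=\zeta\,\tilde U(\zeta)$ with smooth $\tilde U$.

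As $U$ is integrable at $-\infty$, the square-integrable solutions are the Jost solutions. Thus $X=e^{-\lambda x}\psi$ has a limit, and $X'\to0$. Integrating $(e^{2\lambda x}X')'=e^{2\lambda x}UX$, we find
$$
 {dX\over d\zeta}={1\over4\kappa^2}\int_0^1\tau^{\lambda/\kappa}\,(\tilde UX)(\tau\zeta)\,d\tau.
$$
By induction, $X$ is smooth up to $\zeta=0$. Hence $\chi$ and $\nu$ are $e^{\lambda v}$ times smooth functions of $r$.

Choose $\mu=-c\int_{r_0}^r\ip{Df}\chi\,dr/r$, the integral being taken at fixed $t$. The integrand is $e^{\lambda t}\zeta^{\lambda/2\kappa}$ times a smooth function, so $\mu$ is $e^{\lambda v}\zeta$ times a smooth function. In particular $\mu/N$ is smooth. Since
$$
 \delta g=-A\,(2\mu-\nu)\,dv^2+2\sigma\,(2\mu-\nu)\,dv\,dr-{2\mu\over N}\,dr^2,
$$
the metric perturbation is smooth as well.
\qed

\end{document}
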